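\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\height}{height}

\title{Asymptotically optimal ideal formulations for\\
Stanley's triangulation and the standard grid triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
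A mixed-integer formulation of the disjunction over a triangulation with $n$ simplices needs at least $\log_2n$ integer variables. For the standard triangulations of a grid in $\R^d$, the smallest known ideal formulations without additional continuous variables spend order $d^2$ binary variables on choosing a simplex within a cube, whereas the lower bound is of order $d\log d$. We close this gap. For the Freudenthal and Union Jack triangulations of any grid in any dimension, we construct ideal formulations with no additional continuous variables, $(1+o(1))\log_2n$ binary variables, and $(\log_2n)^{1+o(1)}$ inequalities. Both counts are optimal up to the $o(1)$ terms. For Stanley's triangulation of any poset on $d$ elements, we obtain $(1+o(1))\log_2n+o(d)$ binary variables and $d^{1+o(1)}$ inequalities, which is optimal in the same sense whenever the height of the poset is at most a fixed fraction of $d$. We also show that every sorting network gives an ideal formulation with one binary variable and two inequalities per comparator. Together with counting networks, this yields $O(\log n)$ binary variables and $O(\log n)$ inequalities for both grid triangulations, with constants independent of the dimension.
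\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\T$ be a triangulation of a polytope in $\R^d$, with vertex set $V$ and $n$ simplices, each identified with its set of vertices. With $\Delta^V:=\{\lambda\in\R^V_+:\sum_v\lambda_v=1\}$, we study mixed-integer formulations of
\[
X(\T):=\{\lambda\in\Delta^V:\ \supp\lambda\subset T\text{ for some }T\in\T\}.
\]
If $f$ is affine on each simplex, then the graph of $f$ is the image of $X(\T)$ under $\lambda\mapsto\sum_v\lambda_v(v,f(v))$. So one formulation of $X(\T)$ models every piecewise-linear function on $\T$. One would like it to be \emph{ideal} (the vertices of its relaxation satisfy the integrality conditions), \emph{non-extended} (it has no continuous variables besides $\lambda$), and small. At least $\log_2n$ integer variables are always necessary (see \cite{HVcomb,LVZ}).

The classical formulation has one indicator variable for each simplex (see \cite{LeeWilson}). Qu and Lee \cite{QL} studied the convex hull that these variables produce in the space of the original variables, a Cayley polytope, for Stanley's triangulation of the order polytope of a poset $P$. They showed that it is simple only in very special cases. Big-M liftings of the facets of the simplices give all its vertical facets exactly when $P$ is at most one element away from a chain. Two elements away from a chain there can be exponentially many facets, and in general the coefficients can be exponential in $d$ \cite[Theorem~3.6, Corollaries~4.16 and~4.21]{QL}; see also \cite{QLstair}. This leaves the question of how small a strong formulation of the same disjunction can be when the encoding of the simplices is ours to choose.

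Two kinds of answer are known. The disaggregated logarithmic formulation is ideal and has $\lceil\log_2n\rceil$ binary variables, but it adds $(d+1)n$ continuous variables (see \cite{VAN}); for the cube these number $(d+1)!$, against $2^d$ vertices. Projecting them out gives an embedding formulation \cite{Vielma}, whose number of facets depends delicately on the encoding. The second answer is the independent branching of Vielma and Nemhauser \cite{VN}, which is ideal and non-extended. For the Union Jack triangulation of a grid with side lengths $g_1,\ldots,g_d$ it uses
\begin{equation}\label{eq:VN}
\textstyle\sum_i\lceil\log_2g_i\rceil+\binom d2
\end{equation}
binary variables (see \cite{VN,VAN}), while $\log_2n=\sum_i\log_2g_i+\log_2d!$. Later work treats all grid triangulations of the plane \cite{HVcomb,HVpwl}, disjunctions with a network or junction-tree structure \cite{KH,LHH}, and general triangulations by heuristic methods \cite{DK}. To our knowledge, the term $\binom d2$ has not been improved, even for the cube.

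\smallskip
\noindent\emph{Contributions.}
We show that the lower bound $\log_2n$ is asymptotically attained by small formulations that are both ideal and non-extended. For every $\eps>0$ there is a constant $C$, independent of the dimension, of the grid, and of the poset, for which such formulations exist with the following sizes.
\begin{center}
\begin{tabular}{llll}
\hline
triangulation & binary variables & inequalities & \\
\hline
Freudenthal, Union Jack & $(1+\eps)\log_2n+C$ & $C(\log_2n)^{1+\eps}$ & Theorem~\ref{thm:grid}\\
Stanley, any poset & $(1+\eps)\log_2n+\eps d+C$ & $Cd^{1+\eps}$ & Theorem~\ref{thm:poset}\\
Freudenthal, Union Jack & $O(\log n)$ & $O(\log n)$ & Theorem~\ref{thm:networks}\\
\hline
\end{tabular}
\end{center}
Both counts are always at least $\log_2n$ (Lemma~\ref{lem:lower}). Thus the first row determines the number of binary variables up to a factor $1+o(1)$, and the third determines the number of inequalities up to a constant factor. The second row is optimal in the same sense as the first whenever $\log_2n=\Omega(d)$, in particular when $\height(P)\le(1-\eta)d$ for a fixed $\eta>0$ (Corollary~\ref{cor:poset}). For posets very close to a chain the term $\eps d$ dominates (Remark~\ref{rem:chain}). The third row comes from an explicit construction that already improves \eqref{eq:VN} for $d=4$.

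All our formulations are built from Cayley polytopes in which the roles of the variables are exchanged: $\lambda$ is the indicator vector, and the summands lie in the space of a few binary variables. In so low a dimension, the Minkowski sum has few facets. The main work is to divide an almost shortest description of a simplex into short pieces that can be checked independently of one another. We describe a permutation by the merges of a merge sort, and each merge by a lattice path. We cut the paths into pieces of equal information content, and we color the pieces so that only nearby ones must be told apart. Conflicts between distant points are excluded on coarser lattices, at negligible cost.

Several ingredients come from elsewhere. Our tests are the levels of the multi-way branching schemes of Huchette and Vielma \cite{HVcomb}, and Proposition~\ref{prop:formulation} adapts the embedding approach of \cite{Vielma,HVgeom}. Colorings of simplices appear in \cite{DK}, for conflicts among three or more vertices. The use of short blocks with a small overhead is familiar from succinct data structures \cite{Jacobson}. Goemans \cite{Goemans} used sorting networks for an extended formulation of the permutahedron. Greedy chain decompositions followed by merging are due to Cardinal et al.\ \cite{CFJJM}, who, following Kahn and Kim \cite{KahnKim}, used them for sorting under partial information. Their algorithms are adaptive and have an additive error of order $d$, whereas a formulation must fix all its tests in advance.

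\smallskip
\noindent\emph{Outline.}
Section~\ref{sec:prelim} gives the lower bounds and reduces the construction of formulations to a combinatorial problem. Section~\ref{sec:networks} treats sorting and counting networks. Section~\ref{sec:paths} solves the combinatorial problem for lattice paths in bounded dimension, and Section~\ref{sec:main} deduces the main theorems; these two sections are independent of Section~\ref{sec:networks}.

\smallskip
\noindent\emph{Notation.}
From now on, all logarithms have base $2$. We put $[d]:=\{1,\ldots,d\}$, write $\one$ for the all-ones vector, and let $v(G):=\sum_{i\in G}v_i$. Vectors are ordered coordinatewise. The symbol $\subset$ allows equality. The number of linear extensions of a poset $P$ is $e(P)$, with $e(\varnothing)=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The triangulations}
Two vertices of a triangulation \emph{conflict} if no simplex contains both. The triangulation is \emph{flag} if every set of vertices without a conflicting pair lies in a simplex.

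Let $P$ be a poset on $[d]$. The vertices of \emph{Stanley's triangulation} $\T(P)$ of the order polytope are the indicator vectors of the filters (up-sets) of $P$, and its $e(P)$ simplices are the maximal chains of filters (see \cite{Stanley}). It is flag, and two vertices conflict exactly when they are incomparable. For an antichain we obtain the \emph{staircase triangulation} of $[0,1]^d$.

Let $g_1,\ldots,g_d$ be positive integers and $V:=\prod_i\{0,\ldots,g_i\}$. The \emph{Freudenthal triangulation} $K_1$ of this grid arises from the staircase triangulation by integer translations, and the \emph{Union Jack triangulation} $J_1$ by reflections in the hyperplanes $x_i\in\Z$ (see \cite{Todd}). Each has $n=d!\prod_ig_i$ simplices. A set $F\subset V$ lies in a simplex of $K_1$ if and only if it has $\ell_\infty$-diameter at most one and is a chain. It lies in a simplex of $J_1$ if and only if it has $\ell_\infty$-diameter at most one and $\rho(F)$ is a chain, where $\rho(v):=v\bmod2\in\{0,1\}^d$. Hence both are flag. We call a conflicting pair $p,q$ \emph{local} if $\|p-q\|_\infty=1$.

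\subsection{Formulations and lower bounds}
A \emph{formulation} of $X(\T)$ is a finite system of linear inequalities in $\lambda\in\Delta^V$, $z\in\R^r$, and possibly further continuous variables, whose solutions with $z\in\Z^r$ project onto $X(\T)$. It is \emph{non-extended} if there are no further variables. It is \emph{ideal} if its set of real solutions has a vertex and $z$ is integral at every vertex. We count all inequalities except those defining $\Delta^V$. Part (a) below is known \cite{HVcomb,LVZ}.

\begin{lemma}\label{lem:lower}
Let $\T$ have $n$ simplices.
\begin{enumerate}[label=(\alph*),nosep]
\item Every formulation of $X(\T)$ has at least $\log n$ integer variables.
\item Every ideal non-extended formulation has at least $\log n$ inequalities.
\item If all simplices share a vertex, as in $\T(P)$, then every non-extended formulation has at least $\log n$ inequalities that involve $\lambda$.
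\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $T\in\T$, choose a solution with $z$ integral and $\supp\lambda=T$. If the vectors $z$ for $T\ne T'$ were congruent modulo $2$, the midpoint would be such a solution with support $T\cup T'$, which lies in no simplex. So $2^r\ge n$.

(b) With fewer than $r$ inequalities, the solution set would contain a line on which $\lambda$ is constant, and it would have no vertex.

(c) For $z\in\Z^r$, let $X_z$ be the set of $\lambda$ such that $(\lambda,z)$ is a solution. These countably many polytopes cover $X(\T)$. So for each $T$, some $X_z$ contains a relatively open part of the face $\Delta^T$ of $\Delta^V$, and then $X_z\subset\Delta^T$ by convexity. Let $I_T$ be the set of inequalities that involve $\lambda$ and are tight on all of this $X_z$. In each of them, the coefficient of $\lambda_v$ is the same for all $v\in T$. Suppose that $I_T=I_{T'}$ with $T\neq T'$, and choose $o\in T\cap T'$ and $v\in T'\setminus T$. From a relative interior point of $X_z$ we can then move a little weight from $\lambda_o$ to $\lambda_v$ and remain in $X_z$, a contradiction. So the $n$ sets $I_T$ are distinct.
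\end{proof}

\subsection{Tests}
Let $\T$ be any finite family of finite sets, with union $V$. A \emph{test of length $b$} for $\T$ assigns to each $v\in V$ a set $Z(v)\subset\{0,1\}^b$ such that
\[
\textstyle\bigcap_{v\in T}Z(v)\ne\varnothing\qquad\text{for every }T\in\T.
\]
It \emph{separates} $p$ and $q$ if $Z(p)\cap Z(q)=\varnothing$. A collection of tests separates a set of pairs if each pair is separated by one of the tests. We obtain tests in two ways. First, a labeling $c:\T\to\{0,1\}^b$ gives the test $Z(v):=\{c(T):v\in T\}$. Second, if a map $\phi$ sends every member of $\T$ into a member of a family $\T'$, and $Z$ is a test for $\T'$, then its \emph{pullback} $Z\circ\phi$ is a test for $\T$. It separates $p,q$ whenever $Z$ separates $\phi(p),\phi(q)$.

\begin{proposition}\label{prop:formulation}
Let $\T$ be a flag triangulation, and let tests $Z_1,\ldots,Z_s$ of lengths $b_1,\ldots,b_s\ge1$ separate all conflicting pairs. Then $X(\T)$ has an ideal non-extended formulation with $\sum_jb_j$ binary variables, in which test $j$ contributes at most $2\cdot3^{b_j(b_j-1)}$ inequalities, with integer coefficients of absolute value at most $b_j!$.
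\end{proposition}

\begin{proof}
Consider the polytope
\[
\mathcal Q:=\Bigl\{(\lambda,z^1,\ldots,z^s):\ \lambda\in\Delta^V,\ \ z^j\in\textstyle\sum_v\lambda_v\conv Z_j(v)\text{ for }j\in[s]\Bigr\}.
\]
It is the convex hull of the sets $\{\one_v\}\times\prod_jZ_j(v)$, where $\one_v$ is a unit vector, so all its vertices are zero-one vectors.

If $\supp\lambda\subset T$, then choosing $z^j\in\bigcap_{v\in T}Z_j(v)$ gives a point of $\mathcal Q$. Conversely, let $(\lambda,z)\in\mathcal Q$ with $z$ integral. Each $z^j$ is then an extreme point of $[0,1]^{b_j}$, so it belongs to $Z_j(v)$ for every $v\in\supp\lambda$. No test separates two points of $\supp\lambda$, and since $\T$ is flag, $\lambda\in X(\T)$.

It remains to describe $\mathcal Q$. Fix $j$, put $b:=b_j$, and let $M:=[0,1]^b+\sum_v\conv Z_j(v)$. The normal fan of $M$ refines that of each summand (see \cite[Proposition~7.12]{Ziegler}). So the support function of $\sum_v\lambda_v\conv Z_j(v)$ is linear on each cone of this fan, and these cones are generated by facet normals of $M$. Hence the condition on $z^j$ is equivalent to
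\begin{equation}\label{eq:lift}
\alpha^\top z^j\le\sum_{v\in V}\lambda_v\max_{y\in Z_j(v)}\alpha^\top y\qquad\text{for every facet normal $\alpha$ of }M.
\end{equation}
Each edge of $M$ is parallel to an edge of a summand, and so to a vector in $\{-1,0,1\}^b$. A facet normal can therefore be taken to be, up to sign, the cofactor vector of $b-1$ such vectors. This leaves at most $2\cdot3^{b(b-1)}$ normals, with entries of absolute value at most $(b-1)!$.
\end{proof}

In the terminology of \cite[Proposition~3.1]{QL}, the inequalities \eqref{eq:lift} are full optimal big-M liftings for the disjunction of the polytopes $\conv Z_j(v)$, with $\lambda$ as the indicator vector. Our task is now to separate the conflicting pairs by short tests of small total length. On a grid, the pairs that are not local are handled as in \cite{VN}.

\begin{lemma}\label{lem:gray}
For $K_1$ and $J_1$, the pairs with $\|p-q\|_\infty\ge2$ are separated by $\sum_i\lceil\log g_i\rceil$ tests of length one. If some tests separate all conflicting pairs of the staircase triangulation, then their pullbacks under $\rho$ separate all local pairs of $J_1$.
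\end{lemma}

\begin{proof}
Label the sets $\{0,1\},\ldots,\{g_i-1,g_i\}$ by distinct words of length $\lceil\log g_i\rceil$, with consecutive words differing in one bit (a Gray code). The labels of the sets containing a given integer form a vertex or an edge of the cube. For integers that differ by at least two, these faces are disjoint, so some bit is constant on both, with opposite values. Each bit is a test of length one, and we pull these back under $v\mapsto v_i$. The second statement follows from the description of $J_1$.
\end{proof}

\section{Formulations from sorting and counting networks}\label{sec:networks}

A \emph{comparator} replaces the entries $(a,b)$ in two given positions of a vector by $(\max\{a,b\},\min\{a,b\})$, and a \emph{sorting network} is a sequence of comparators that sorts every input. A \emph{balancer} replaces $(a,b)$ by $(\lceil\frac{a+b}2\rceil,\lfloor\frac{a+b}2\rfloor)$. A \emph{counting network} \cite{AHS} is a sequence of balancers that transforms every vector in $\Z_+^D$ into one that, in a fixed order of the positions, satisfies $y_1\ge\cdots\ge y_D\ge y_1-1$. There are sorting networks on $d$ inputs with $O(d\log d)$ comparators \cite{AKS}. For every power of two $D$, there are counting networks on $D$ inputs of depth $O(\log D)$, and hence with $O(D\log D)$ balancers \cite{KP,Klugerman}.

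\begin{lemma}\label{lem:sorting}
A sorting network on $d$ inputs with $s$ comparators gives $s$ tests of length one that separate all conflicting pairs of the staircase triangulation of $[0,1]^d$.
\end{lemma}

\begin{proof}
Let $A_k$ and $B_k$ be the sets of inputs $v\in\{0,1\}^d$ for which comparator $k$ receives $(1,0)$ and $(0,1)$, respectively. The two values that it receives are nondecreasing functions of $v$, so no chain meets both $A_k$ and $B_k$. We therefore obtain a test by letting $Z_k(v)$ be $\{1\}$ on $A_k$, $\{0\}$ on $B_k$, and $\{0,1\}$ elsewhere.

Suppose that no $Z_k$ separates $p$ and $q$. At each comparator, one choice (to swap or not) is then correct for both inputs. So a single permutation sorts both $p$ and $q$. Sorted zero-one vectors are comparable, and hence so are $p$ and $q$.
\end{proof}

Explicitly, the resulting formulation is
\begin{equation}\label{eq:network}
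\sum_{v\in A_k}\lambda_v\le z_k\le1-\sum_{v\in B_k}\lambda_v\qquad(k\in[s]).
\end{equation}

\begin{lemma}\label{lem:counting}
A counting network on $D\ge d$ inputs with $s$ balancers gives $2s$ tests of length one that separate all local pairs of $K_1$, for every grid in $\R^d$.
\end{lemma}

\begin{proof}
Pad the vertices with zeros, run two of them through the network, and follow their difference $\delta$. If the entries of $\delta$ at a balancer lie in $\{-1,0,1\}$ and are not $\pm(1,-1)$, then the balancer permutes them; this is immediate in each case.

Let $f_k(v)$ be the first minus the second value that balancer $k$ receives on input $v$. For two vertices of a simplex, $\delta$ lies in $\{0,1\}^D$ or in $\{0,-1\}^D$ throughout. So $f_k$ maps each simplex into a set of two consecutive integers. For $i\in\{0,1\}$, we thus obtain a test by letting $Z_{k,i}(v)$ be $\{0\}$ if $f_k(v)\equiv i$ modulo $4$, $\{1\}$ if $f_k(v)\equiv i+2$ modulo $4$, and $\{0,1\}$ otherwise.

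For a local pair $p,q$, the vector $\delta$ starts in $\{-1,0,1\}^D$ with entries of both signs. The final vector $\delta$ does not have entries of both signs, because the output on input $v$ is $y_j=\lceil(\one^\top v-j+1)/D\rceil$, a nondecreasing function of $\one^\top v$. So at some balancer $k$ the entries of $\delta$ are $\pm(1,-1)$. Then $|f_k(p)-f_k(q)|=2$, and $Z_{k,0}$ or $Z_{k,1}$ separates $p$ and $q$.
\end{proof}

\begin{theorem}\label{thm:networks}
There is an absolute constant $C$ such that, for every dimension and every grid, $X(K_1)$ and $X(J_1)$ have ideal non-extended formulations with at most $C\log n$ binary variables and two inequalities per binary variable.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:gray}, \ref{lem:sorting}, and~\ref{lem:counting} give $\sum_i\lceil\log g_i\rceil+O(d\log d)$ tests of length one that separate all conflicting pairs; for $d=1$ there are no local pairs. Since $\lceil\log g_i\rceil\le2\log g_i$ and $d\log d=O(\log d!)$, Proposition~\ref{prop:formulation} completes the proof.
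\end{proof}

\begin{remark}\label{rem:small}
For $d=4,5,6,7,8$ there are sorting networks with $5,9,12,16,19$ comparators \cite[Section~5.3.4]{Knuth}. For $J_1$, these numbers replace the values $6,10,15,21,28$ of $\binom d2$ in \eqref{eq:VN}. For the $4$-cube, \eqref{eq:network} has exactly $\lceil\log4!\rceil=5$ binary variables. A test of length one amounts to a biclique in the graph of conflicting pairs (see \cite{HVcomb}). So Lemmas~\ref{lem:lower} and~\ref{lem:sorting} also show that the incomparability graph of the Boolean lattice $\{0,1\}^d$ has biclique cover number $\Theta(d\log d)$.
\end{remark}

\section{Tests for lattice paths}\label{sec:paths}

To remove the constant factor in Theorem~\ref{thm:networks}, we use longer tests. In this section we construct them for lattice paths in a fixed dimension $w\ge2$.

A \emph{path} in $\Z^w$ is a nonempty finite sequence of points in which each step adds a standard unit vector; we identify it with its set of points. Let $\Pa$ be a finite family of paths with union $U$, and write $p\to q$ if some path in $\Pa$ has a step from $p$ to $q$. A \emph{potential} for $\Pa$ is a function $\psi:U\to\R$ with
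\begin{equation}\label{eq:kraft}
\sum_{p:\,p\to q}2^{\psi(p)}\le2^{\psi(q)}\qquad\text{for every }q\in U.
\end{equation}
It is nondecreasing along every path, and its increase bounds the number of bits needed to describe a path from its last point. We call $\psi$ \emph{$\Lambda$-Lipschitz} if $|\psi(p)-\psi(q)|\le\Lambda\|p-q\|_1$ on $U$. The \emph{range} of $\psi$ is its largest increase along a path in $\Pa$.

\subsection{A coloring lemma}
\begin{lemma}\label{lem:coloring}
Let $\T$ be a finite family of finite sets with union $V$, and let $W\subset V$. Let $E\subset W\times V$ be a set of pairs, none of which is contained in a member of $\T$. Call $T\cap W$ the \emph{trace} of $T$, and suppose that
\begin{enumerate}[label=(\alph*),nosep]
\item every trace has at most $a$ elements;
\item for every $p$ there are at most $b$ points $q$ with $(p,q)\in E$;
\item for every $(p,q)\in E$, the members containing $q$ have at most $c$ distinct traces.
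\end{enumerate}
Then a single test of length $\lceil\log(2abc+1)\rceil$ separates all pairs in $E$.
\end{lemma}

\begin{proof}
Form a directed graph on the traces. It has an arc from $\tau$ to $\tau'$ if there is $(p,q)\in E$ such that $p\in\tau$ and $\tau'$ is the trace of a member containing $q$. There are no loops, because a loop would give a member containing both $p$ and $q$. All outdegrees are at most $abc$. So every subgraph has a vertex of total degree at most $2abc$, and there is a proper coloring with $2abc+1$ colors. Label each member by the color of its trace. If $(p,q)\in E$, $p\in T$, and $q\in T'$, then the traces of $T$ and $T'$ are adjacent, and their labels differ.
\end{proof}

\subsection{Near pairs and far pairs}
\begin{lemma}[Near pairs]\label{lem:near}
Let $\Lambda\ge2$ and $1\le L\le\Lambda$ be integers. Let $\Pa$ be a finite family of paths in $\Z^w$ with a $\Lambda$-Lipschitz potential $\psi$ of range at most $H$ that increases by at least $1/\Lambda$ at every step. Then the incomparable pairs $p,q\in U$ with $\|p-q\|_1\le\Lambda$ are separated by at most $(H+\Lambda^2)/L+2$ tests, each of length at most $L+13w\log\Lambda$.
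\end{lemma}

\begin{proof}
For $i\in\Z$, let $W_i:=\{p\in U:iL\le\psi(p)<(i+1)L\}$, and put $s:=\lceil(H+\Lambda^2)/L\rceil+1$. We construct one test for each residue class modulo $s$. Let $W$ be the union of the windows $W_i$ with $i$ in that class, and let $E$ consist of the incomparable pairs $(p,q)$ with $p\in W$ and $\|p-q\|_1\le\Lambda$. We check the hypotheses of Lemma~\ref{lem:coloring}.

The values of $\psi$ on two different windows in $W$ differ by more than $(s-1)L\ge H+\Lambda^2$. So a path meets at most one of them, and it does so in at most $L\Lambda\le\Lambda^2$ consecutive points. Thus we may take $a=\Lambda^2$. We may also take $b=(2\Lambda+1)^w\le\Lambda^{3w}$.

For (c), let $(p,q)\in E$ with $p\in W_i$. Then $|\psi(p)-\psi(q)|\le\Lambda^2$. On a path through $q$, all values of $\psi$ are within $H+\Lambda^2$ of $\psi(p)$, so its trace lies in $W_i$. Suppose that the trace is nonempty, with last point $t$. Since $|\psi(t)-\psi(q)|\le L+\Lambda^2\le2\Lambda^2$, the points $t$ and $q$ are at most $2\Lambda^3$ steps apart. This leaves at most $(4\Lambda^3+1)^w\le\Lambda^{6w}$ choices for $t$, and there are at most $\Lambda^2$ choices for the number $k$ of steps of the trace. For fixed $t$ and $k$, iterating \eqref{eq:kraft} gives
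\[
\sum_{p_0\to p_1\to\cdots\to p_k=t}2^{\psi(p_0)}\le2^{\psi(t)}.
\]
Each trace contributes a term greater than $2^{\psi(t)-L}$, so there are at most $2^L$ of them. Counting the empty trace as well, we may take $c=2\Lambda^{6w+2}2^L$.

Now $2abc+1\le8\Lambda^{9w+4}2^L$. The test of Lemma~\ref{lem:coloring} therefore has length at most $L+(9w+4)\log\Lambda+4\le L+13w\log\Lambda$.
\end{proof}

Far pairs become near pairs on a coarser lattice. A coarsened path makes few steps in one of the two directions, so it has a potential of small range.

\begin{lemma}[Far pairs]\label{lem:far}
Let $K\ge4$ and $m\ge1$ be integers, and let $\Pa$ be a finite family of paths in $\Z^2$ with at most $m$ steps each. The pairs $p,q\in U$ with $K\le q_1-p_1\le m$ and $1\le p_2-q_2\le m$ are separated by
\[
O\Bigl(\Bigl(\frac{m\log K}K+K^2\Bigr)\log^2(2m)\Bigr)
\]
tests of length $O(\log K)$, where the implied constants are absolute.
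\end{lemma}

\begin{proof}
Group the pairs by the integers $i,j\ge0$ for which $2^i\le q_1-p_1<2^{i+1}$ and $2^j\le p_2-q_2<2^{j+1}$. There are at most $\log^2(2m)$ nonempty groups, and $2^i>K/2$ for each of them. Fix a group, and put $\kappa(x,y):=(\lfloor x/2^i\rfloor,\lfloor y/2^j\rfloor)$. For a pair in the group, $\kappa(q)-\kappa(p)\in\{1,2\}\times\{-1,-2\}$. So $\kappa(p)$ and $\kappa(q)$ are incomparable, at $\ell_1$-distance at most $4\le K$.

The image under $\kappa$ of a path in $\Pa$ is a path with at most $2m/K+1$ steps in the first direction and at most $m$ in the second. The function
\[
\psi(x,y):=x\log(2K)+y/K
\]
is a potential for these images, because $2^{-1/K}\le1-1/(2K)$ by the convexity of $2^{-t}$ on $[0,1]$. It is $K$-Lipschitz, it increases by at least $1/K$ at every step, and its range is at most $(2m/K+1)\log(2K)+m/K$. Apply Lemma~\ref{lem:near} with $\Lambda=K$ and $L=1$, and pull the tests back under $\kappa$.
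\end{proof}

\subsection{All incomparable pairs}
\begin{proposition}\label{prop:paths}
For every $\eps\in(0,1]$ and $w\ge2$ there is a constant $C(\eps,w)$ with the following property. Let $m\geq1$ be an integer, and let $\Pa$ be a finite family of paths in $\Z^w$, with at most $m$ steps each, that has a $\log(2m)$-Lipschitz potential of range at most $H$. Then the incomparable pairs $p,q\in U$ with $\|p-q\|_\infty\le m$ are separated by tests of length at most $C(\eps,w)\log\log(4m)$ each, and of total length at most
\[
(1+\eps)H+\eps m+C(\eps,w).
\]
\end{proposition}

\begin{proof}
Put
\[
K:=\max\{K_0,\lceil\log^3(2m)\rceil\},\qquad\Lambda:=wK,\qquad L:=\lceil13w\log\Lambda/\eps\rceil,
\]
where the integer $K_0=K_0(\eps,w)\ge4$ is so large that $L\le\Lambda$ for every $m$. If $\psi$ is the given potential, then $\psi(p)+\one^\top p/\Lambda$ is again a potential. It is $\Lambda$-Lipschitz, it increases by at least $1/\Lambda$ at every step, and its range is at most $H+m/\Lambda$. By Lemma~\ref{lem:near}, the pairs with $\|p-q\|_1\le\Lambda$ are separated by tests of length at most $(1+\eps)L$ and of total length at most
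\[
(1+\eps)\bigl(H+m/\Lambda+\Lambda^2+2L\bigr).
\]

Now let $\|p-q\|_1>\Lambda$. After interchanging $p$ and $q$ if necessary, $q_i-p_i>K$ for some $i$. Since $p$ and $q$ are incomparable, $p_j-q_j\ge1$ for some $j$. The projection onto the coordinates $(i,j)$ maps paths to paths. Applying Lemma~\ref{lem:far} to each of these projections and pulling back, we separate all remaining pairs by tests of length $O(\log K)$ and of total length
\[
O\Bigl(w^2\Bigl(\frac{m\log K}K+K^2\Bigr)\log^2(2m)\log K\Bigr).
\]
For fixed $\eps$ and $w$, all the terms other than $(1+\eps)H$ add up to a function of $m$ that is $O(m(\log\log m)^2/\log m)=o(m)$. This function is therefore at most $\eps m+C(\eps,w)$ for all $m$, with a suitable constant. Finally, $L$ and $\log K$ are $O(\log\log(4m))$.
\end{proof}

\begin{corollary}\label{cor:paths}
Let $\eps\in(0,1]$. In each case below, the tests have length at most $C(\eps,w)\log\log(4m)$, with $w=2$ in (a).
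\begin{enumerate}[label=(\alph*),nosep]
\item For a finite family of paths in $\Z^2$ with at most $m$ steps each, the incomparable pairs with $\|p-q\|_\infty\le m$ are separated by tests of total length at most $(1+2\eps)m+C(\eps,2)$.
\item If a poset $Q$ on $m$ elements is a union of at most $w$ chains, then the conflicting pairs of $\T(Q)$ are separated by tests of total length at most $(1+\eps)\log e(Q)+\eps m+C(\eps,w)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Use the potential $\psi(p)=p_1+p_2$.

(b) Partition $Q$ into $w$ chains $C_1,\ldots,C_w$, some possibly empty, and identify a filter $F$ with $(|F\cap C_i|)_i\in\Z^w$. The simplices become paths with $m$ steps, inclusion becomes the coordinatewise order, and the $\ell_1$-distance is the size of the symmetric difference. Put $\psi(F):=\log e(F)$, where $F$ carries the induced order. Classifying the linear extensions of $F\neq\varnothing$ by their first element gives $e(F)=\sum_{F'\to F}e(F')$. So $\psi$ is a potential, of range $\log e(Q)$. Deleting an element from a poset with at most $m$ elements divides the number of linear extensions by a factor between $1$ and $m$. Comparing $F$ and $F'$ with $F\cap F'$ therefore shows that $\psi$ is $\log(2m)$-Lipschitz.
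\end{proof}

\section{Asymptotically optimal formulations}\label{sec:main}

\subsection{Merge trees and the grid triangulations}
Let a nonempty set $R\subset[d]$ be partitioned into blocks. A \emph{merge tree} is a rooted tree whose leaves are the blocks and whose inner nodes have two children each. We identify a node with the union of the blocks below it. For an inner node $G$ with children $G',G''$, let
\[
\phi_G(v):=\bigl(v(G'),v(G'')\bigr)\in\Z^2.
\]
This map sends every simplex of $K_1$ or of $\T(P)$ onto a path with $|G|$ steps.

\begin{lemma}\label{lem:merge}
Let $\T$ be $K_1$ or $\T(P)$, let $\eps\in(0,1]$, and fix a merge tree on $R$. There are tests for $\T$, of length at most $C(\eps,2)\log\log(4d)$ each and of total length at most
\[
(1+2\eps)\sum_{G\text{ inner}}|G|+C(\eps,2)\,|R|,
\]
that separate every pair $p,q$ with $\|p-q\|_\infty\le1$ whose restrictions to each block are comparable and whose restrictions to $R$ are incomparable.
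\end{lemma}

\begin{proof}
There are fewer than $|R|$ inner nodes. For each inner node $G$, pull back under $\phi_G$ the tests of Corollary~\ref{cor:paths}(a), with $m=|G|$. Given a pair as in the statement, let $G$ be a minimal node on which the restrictions of $p$ and $q$ are incomparable. It is an inner node. The vector $p-q$ is nonnegative and nonzero on one child, and nonpositive and nonzero on the other. So $\phi_G(p)$ and $\phi_G(q)$ are incomparable, and their $\ell_\infty$-distance is at most $|G|$.
\end{proof}

\begin{theorem}[Grid triangulations]\label{thm:grid}
For every $\eps>0$ there is a constant $C$ with the following property. Let $\T$ be the triangulation $K_1$ or $J_1$ of any grid in any dimension, with $n\ge2$ simplices. Then $X(\T)$ has an ideal non-extended formulation with at most $(1+\eps)\log n+C$ binary variables and at most $C(\log n)^{1+\eps}$ inequalities.
\end{theorem}

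\begin{proof}
We may assume that $\eps\le1$. Take a merge tree on the singletons of $[d]$ of depth $\lceil\log d\rceil$, so that $\sum_G|G|\le d\lceil\log d\rceil=\log d!+O(d)$. By Lemma~\ref{lem:merge}, the local pairs of $K_1$ are separated by tests of total length $(1+2\eps)\log d!+O_\eps(d)$. The staircase triangulation is a special case of $K_1$, so by Lemma~\ref{lem:gray} the same holds for $J_1$. That lemma separates the remaining pairs by at most $\sum_i\log g_i+d$ tests of length one. Since $d=o(\log d!)$, the total length is at most
\[
(1+2\eps)\log n+O_\eps(d)\le(1+3\eps)\log n+O_\eps(1).
\]
There are thus $O_\eps(\log n)$ tests. By Proposition~\ref{prop:formulation}, each contributes $2^{O_\eps((\log\log(4d))^2)}=O_\eps(d^\eps)$ inequalities, and $d\le1+\log n$. Replacing $\eps$ by $\eps/3$ completes the proof.
\end{proof}

\subsection{Stanley's triangulation of an arbitrary poset}
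We need two standard lower bounds on the number of linear extensions.

\begin{lemma}\label{lem:extensions}
Let $P$ be a poset with $d\geq1$ elements and height $h$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $P$ is partitioned into induced subposets $P_1,\ldots,P_k$, then $e(P)\ge\prod_ie(P_i)$.
\item $e(P)\ge(d/(4h))^d$ and $e(P)\ge2^{d-h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\in\R^P_+$, let $\|x\|_P$ be the largest value of $x(C)$ over the chains $C$ of $P$. The chain polytope $\{x\ge0:\|x\|_P\le1\}$ has volume $e(P)/d!$ \cite{Stanley}. Hence $e(P)=\int_{\R^P_+}\exp(-\|x\|_P)\,dx$. The claim follows from $\|x\|_P\le\sum_i\|x|_{P_i}\|_{P_i}$.

(b) Repeatedly removing all minimal elements partitions $P$ into antichains of sizes $a_1,\ldots,a_h$, and each may be listed in any order. So $e(P)\ge\prod_ia_i!$. This product is at least $d!/h^d\ge(d/(4h))^d$, and also at least $\prod_i2^{a_i-1}=2^{d-h}$.
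\end{proof}

\begin{theorem}[Stanley's triangulation]\label{thm:poset}
For every $\eps>0$ there is a constant $C$ such that, for every poset $P$ on $[d]$, the set $X(\T(P))$ has an ideal non-extended formulation with at most
\[
(1+\eps)\log e(P)+\eps d+C
\]
binary variables and at most $Cd^{1+\eps}$ inequalities.
\end{theorem}

\begin{proof}
We treat the long chains of $P$ together, by Corollary~\ref{cor:paths}(b), and we merge the short ones. We may assume that $\eps\le1/4$. Put $C_2:=C(\eps,2)$, and choose an integer $\theta$, depending only on $\eps$, with
\[
\theta\ge(C_2+3)/\eps\qquad\text{and}\qquad\textstyle\sum_{t\ge\theta}2^{-\eps t}\le\eps.
\]

\emph{Step 1: the decomposition.} Partition $P$ into chains by repeatedly removing a longest chain. The \emph{class} of a chain $A$ of this partition is the integer $t(A)\ge0$ with $2^{-t(A)-1}d<|A|\le2^{-t(A)}d$. Let $Q$ be the union of the chains of class less than $\theta$; there are fewer than $2^\theta$ of them. For $t\ge\theta$, let $R_t$ be the union of the chains of class $t$, and put
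\[
r_t:=|R_t|,\qquad R:=\textstyle\bigcup_{t\ge\theta}R_t,\qquad r:=|R|,\qquad B:=\sum_{t\ge\theta}t\,r_t.
\]
Then $B\ge\theta r$, and so
\begin{equation}\label{eq:rsmall}
(C_2+3)\,r\le\eps B.
\end{equation}

\emph{Step 2: a lower bound on $e(P)$.} The first chain of class $t$ to be removed was a longest chain of a subposet containing $R_t$. So $R_t$ has height at most $2^{-t}d$, and Lemma~\ref{lem:extensions}(b) gives
\[
\log e(R_t)\ge t\,r_t-r_t\log(d/r_t)-2r_t.
\]
Here and below, $y\log(d/y)$ is $0$ for $y=0$. For $y\ge0$ and real $s$ we have
\begin{equation}\label{eq:young}
y\log(d/y)\le sy+2^{-s}d,
\end{equation}
by applying $\log x\le x$ to $x=2^{-s}d/y$. Taking $y=r_t$ and $s=\eps t$ gives $\sum_tr_t\log(d/r_t)\le\eps B+\eps d$. With \eqref{eq:rsmall} and Lemma~\ref{lem:extensions}(a), we obtain
\begin{equation}\label{eq:lowerP}
\log e(P)\ge\log e(Q)+(1-2\eps)B-\eps d.
\end{equation}
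Likewise, $\binom dr\le(4d/r)^r$ and \eqref{eq:young} with $s=\eps\theta$ give
\begin{equation}\label{eq:binom}
\log\tbinom dr\le2r+\eps\theta r+2^{-\eps\theta}d\le2\eps B+\eps d.
\end{equation}

\emph{Step 3: pairs that are incomparable on $R$.} If $R=\varnothing$, there are none. Otherwise, the chains $A\subset R$ of the partition satisfy $\sum_A2^{-t(A)-1}\le\sum_A|A|/d\le1$. By the converse of Kraft's inequality, there is a merge tree on these chains in which $A$ has depth at most $t(A)+1$. For this tree, $\sum_{G\text{ inner}}|G|\le B+r$. The restrictions of two filters to a chain are always comparable. So by Lemma~\ref{lem:merge} and \eqref{eq:rsmall}, the pairs whose restrictions to $R$ are incomparable are separated by tests of total length at most
\[
(1+2\eps)(B+r)+C_2r\le(1+3\eps)B.
\]

\emph{Step 4: the remaining pairs.} Let $P^*$ be the disjoint union of $Q$ and a new chain with $r$ elements, with no relations between the two. It is a union of at most $2^\theta$ chains, and $e(P^*)=\binom dre(Q)$. For a filter $F$ of $P$, let $F^*$ consist of $F\cap Q$ and the top $|F\cap R|$ elements of the new chain. The map $F\mapsto F^*$ preserves inclusion, so it sends simplices of $\T(P)$ into simplices of $\T(P^*)$.

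Let $F_1,F_2$ be incomparable filters such that $F_1\cap R$ and $F_2\cap R$ are comparable. If $F_1^*\subset F_2^*$, then $F_1\cap Q\subset F_2\cap Q$ and $|F_1\cap R|\le|F_2\cap R|$, which forces $F_1\subset F_2$. By symmetry, $F_1^*$ and $F_2^*$ are therefore incomparable. Pulling back the tests of Corollary~\ref{cor:paths}(b) for $P^*$ separates all such pairs. By \eqref{eq:binom}, these tests have total length at most
\[
(1+\eps)\log e(Q)+3\eps B+3\eps d+C(\eps,2^\theta).
\]

\emph{Step 5: the count.} The tests of Steps 3 and 4 separate all conflicting pairs. By \eqref{eq:lowerP}, their total length is at most
\[
(1+6\eps)\bigl(\log e(Q)+B\bigr)+3\eps d+O_\eps(1)\le\frac{1+6\eps}{1-2\eps}\bigl(\log e(P)+\eps d\bigr)+3\eps d+O_\eps(1).
\]
In particular, there are $O_\eps(d\log(2d))$ tests. Each has length $O_\eps(\log\log(4d))$, so Proposition~\ref{prop:formulation} gives $O_\eps(d^{1+\eps})$ inequalities in all. Replacing $\eps$ by $\eps/16$ completes the proof.
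\end{proof}

\begin{corollary}\label{cor:poset}
Fix $\eta>0$. As $d\to\infty$, uniformly over the posets on $[d]$ with $\log e(P)\ge\eta d$, and in particular over those with $\height(P)\le(1-\eta)d$, the set $X(\T(P))$ has an ideal non-extended formulation with $(1+o(1))\log e(P)$ binary variables and $(\log e(P))^{1+o(1)}$ inequalities. No such formulation has fewer than $\log e(P)$ of either.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:poset}, with $\eps$ tending slowly to zero, with Lemmas~\ref{lem:extensions}(b) and~\ref{lem:lower}.
\end{proof}

By Proposition~\ref{prop:formulation}, the coefficients in Theorems~\ref{thm:grid} and~\ref{thm:poset} are integers of absolute value $d^{o(1)}$ for fixed $\eps$. This contrasts with the exponential coefficients that arise from indicator variables in \cite{QL}.

\begin{remark}[The original space]\label{rem:compact}
For the cube, the tests of Theorem~\ref{thm:grid} depend on $v$ only through the points $\phi_G(v)$. Regard $\lambda$ as a probability distribution, and let $\mu_G$ be the distribution of $\phi_G(v)$; the $\mu_G$ have $O(d^2)$ entries in all. A family of distributions $\mu_G$ comes from some $\lambda$ exactly when each inner node $G$ other than the root agrees with its parent on the distribution of $v(G)$, because $v$ can then be sampled from the root downwards. These conditions are linear, and $x=\sum_v\lambda_vv$ is linear in the $\mu_G$. So the $\mu_G$ can replace $\lambda$. We obtain an ideal system with $O(d^2)$ variables and constraints, of which $(1+o(1))\log d!$ variables are binary, in which each binary vector confines $x$ to one staircase simplex. The standard extended formulation \cite{Balas} of the corresponding Cayley polytope of \cite{QL} has order $d\cdot d!$ variables.
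\end{remark}

\begin{remark}[Posets close to a chain]\label{rem:chain}
With short tests, the term $\eps d$ in Theorem~\ref{thm:poset} cannot be dropped. Let $P$ be a chain with $d-1$ elements together with one isolated element, so that $e(P)=d$. In the coordinates of Corollary~\ref{cor:paths}(b), the simplices are $T_t=\{(i,0):i\le t\}\cup\{(i,1):i\ge t\}$ for $0\le t<d$. Given a test $Z$, choose $c_t\in\bigcap_{v\in T_t}Z(v)$. If $Z$ separates the conflicting pair $(i,1),(i+1,0)$, then $c_{i+1}\notin\{c_0,\ldots,c_i\}$. So a test of length $b$ separates fewer than $2^b$ of these $d-1$ pairs, and tests of length $o(\log d)$ must have total length at least $d^{1-o(1)}$.
\end{remark}

\begin{remark}[Open problems]
Remark~\ref{rem:chain} concerns only formulations built from short tests. We do not know whether every poset has an ideal non-extended formulation with $O(\log e(P))$ binary variables and polynomially many inequalities in $d$. For the cube, we do not know whether $(1+o(1))\log d!$ binary variables and $O(\log d!)$ inequalities can be achieved at the same time; Theorems~\ref{thm:grid} and~\ref{thm:networks} achieve each separately. Finally, the constants in Section~\ref{sec:paths} are large, and in small dimensions the formulation of practical interest is \eqref{eq:network}. It would be useful to know the least number of tests of length one for $d\geq5$; for $d=5$ it lies between $7$ and $9$.
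\end{remark}

\end{document}
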